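\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S_A^r}
\newcommand{\cL}{\mathcal L_A^r}
\newcommand{\cR}{\mathcal R_n}
\newcommand{\fock}[1]{\left\|#1\right\|_*}

\title{Minimax optimal rates of convergence for the integrated volatility with infinite variation jumps under fixed or vanishing noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jumps and measurement noise are the two main obstacles to estimating the integrated volatility of a semimartingale. Each has its own minimax theory, but the optimal rate has remained unknown when both are present and the jumps have infinite variation. We study this problem with $n$ observations, jump activity at most $r\in(1,2)$, and Gaussian noise whose level $\sigma_n$ is fixed or tends to zero. Let $\Delta_n=\sigma_n/\sqrt n$. By a reduction to deconvolution under vanishing noise, we show that the minimax risk over L\'evy processes is of order $(\Delta_n/\log n)^{1-r/2}$. Over all It\^o semimartingales with bounded characteristics, we find a phase transition at $r=3/2$. The minimax risk is of order $(\Delta_n\log n)^{1-r/2}$ for $r<3/2$. For $r>3/2$ it is of the same order as for L\'evy processes, although no regularity is imposed on the volatility or on the jump compensator. At the single value $r=3/2$, our bounds differ by a factor $\sqrt{\log n}$.
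\end{abstract}

\section{Introduction}

The logarithm of an asset price is commonly modelled as an It\^o semimartingale $X$, with a drift $b_t$, a squared volatility $c_t$ and a jump compensator $F_t(dx)\,dt$. A basic task is to separate the diffusive risk from the jump risk, that is, to estimate the \emph{integrated volatility}
$$
\IV=\int_0^1c_t\,dt .
$$
Two features of high-frequency data make this difficult. First, the jumps may be so numerous that their sizes are not summable, and a cloud of small jumps looks much like a Brownian motion. Second, bid--ask effects and other frictions perturb the recorded prices. The standard model for such data is
\begin{equation}\label{eq:model}
Y_i=X_{i/n}+\sigma_n\xi_i,\qquad i=0,\dots,n,
\end{equation}
where the $\xi_i$ are independent errors and their scale $\sigma_n$ may depend on $n$.

Each difficulty has been studied on its own. For continuous $X$ and Gaussian errors, Gloter and Jacod \cite{GJ} showed that the optimal rate is $\Delta_n^{1/2}$, where $\Delta_n=\sigma_n/\sqrt n$, when $\sigma_n\gg n^{-1/2}$. For fixed noise this is $n^{-1/4}$; see also \cite{Reiss}. Without noise, Jacod and Rei\ss{} \cite{JR} considered processes for which $\int(|x|^r\wedge1)F_t(dx)$ is bounded. For $r>1$ they proved that the minimax rate over L\'evy processes is $(n\log n)^{-(1-r/2)}$, and that the truncated realized variance of \cite{Mancini} comes within an arbitrarily small power of $n$ of this rate for general semimartingales. They asked whether the L\'evy rate extends to the general class \cite[Remark 3.4]{JR}. Recently, Liu \cite[Corollary 3.9]{Liu} showed that it does not, by raising the noise-free lower bound to $n^{-(1-r/2)}$.

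When jumps and noise occur together, the literature provides estimators, but no matching lower bound. Pre-averaging \cite{JLMPV} has been combined with multipower variations \cite{PV}, with truncation \cite{JLK} and with empirical characteristic functions \cite{Bull,JT}. For fixed noise and general jumps, the error of the last two approaches is of order about $n^{-(2-r)/4}$. The rate $n^{-1/4}$ is recovered under additional structure, such as stable-like jumps \cite{JT}. The only lower bounds known to us are $n^{-1/4}$ and those inherited from the noise-free model, which are all smaller than $n^{-(2-r)/4}$ by a power of $n$. Thus even the exponent of the minimax rate had not been established.

Our problem is related to deconvolution. Following \cite{Fan,Delaigle}, Durot and Mukherjee \cite{DM} studied deconvolution under vanishing noise and showed that Gaussian errors of size $\sigma\ge n^{-1/2+\eta}$ limit the resolution to $\sigma/\sqrt{\log n}$. They then transferred deconvolution bounds to unlinked and shuffled regression. In the shuffled model, they drew the latent values independently, at an additive cost $n^{-1/2}$. A similar deconvolution problem arises in \eqref{eq:model}. Here the signal is a jump, and the Brownian part and the errors together blur it by a Gaussian noise of vanishing size $\sqrt{\Delta_n}$. If jumps smaller than $h$ cannot be resolved, they can hide a variance of order $h^{2-r}$. The question is therefore to find the resolution $h$.

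\medskip\noindent{\bf Our contributions: }We determine the minimax rate in \eqref{eq:model}, up to constants, for all noise levels $n^{-1/2+\eta}\le\sigma_n\le1$ and all $r\in(1,2)$ other than $3/2$. For L\'evy processes, where $r=3/2$ is also covered, $h$ is the deconvolution resolution $\sqrt{\Delta_n/\log n}$. For general It\^o semimartingales, $h$ is $\sqrt{\Delta_n\log n}$ if $r<3/2$ and $\sqrt{\Delta_n/\log n}$ if $r>3/2$. Hence, with noisy data, the question of Jacod and Rei\ss{} has a negative answer below $3/2$ and a positive answer above it. The positive answer contrasts with the noise-free result of \cite{Liu}, and it requires a new estimator.

\medskip\noindent{\bf Organization of the paper: }Section \ref{sec:levy} treats L\'evy processes and Section \ref{sec:ito} treats general It\^o semimartingales. Section \ref{sec:concl} lists the questions that remain. The theorems are proved in Appendix \ref{app:main} and the supporting lemmas in Appendix \ref{app:lem}.

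\section{L\'evy processes under vanishing noise}\label{sec:levy}

We begin with the setting of the whole paper. Characteristics are taken with respect to the truncation function $x\one_{|x|\le1}$, and each process may be defined on its own filtered space.

\begin{definition}[The classes of \cite{JR}]
For $r\in(1,2)$ and $A>0$, let $\cS$ be the set of It\^o semimartingales such that
$$
|b_t|+c_t+\int(|x|^r\wedge1)F_t(dx)\le A\qquad\text{for all }t,
$$
and let $\cL$ be the set of L\'evy processes in $\cS$.
\end{definition}

\begin{assumption}[Noise]\label{ass}
The $\xi_i$ are independent standard Gaussian variables, independent of $X$ and of its filtration. The level $\sigma_n$ is known, and $n^{-1/2+\eta}\le\sigma_n\le1$ for some fixed $\eta>0$.
\end{assumption}

For a class $\mathcal C$, the minimax risk is
$$
\cR(\mathcal C)=\inf_{\widehat\IV}\ \sup_{X\in\mathcal C}\ \E\big|\widehat\IV-\IV\big|,
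$$
where the infimum is over all functions of $Y_0,\dots,Y_n$. In the theorems, $\gamma$ and $C$ are positive constants that depend only on $(r,A,\eta)$, and $n$ is large enough. Our first result is a lower bound.

\begin{theorem}\label{th:levylow}
Under Assumption \ref{ass}, for every $r\in(1,2)$,
$$
\cR(\cS)\ge\cR(\cL)\ge\gamma\,(\Delta_n/\log n)^{1-r/2}.
$$
\end{theorem}

Since $r>1$, this bound exceeds the rate $\Delta_n^{1/2}$ of the continuous case by a power of $n$. The two hypotheses have characteristic exponents that agree at low frequencies, as in \cite{Fan,JR}. The difficulty is that the increments of noisy data are dependent, so the bound of \cite{JR} cannot be applied one increment at a time. We interpolate between the hypotheses and reduce each step to a deconvolution problem in one dimension. The bound is attained by the spectral estimator of \cite{JR}, applied to pre-averaged increments.

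\begin{theorem}\label{th:levyup}
Under Assumption \ref{ass}, for every $r\in(1,2)$,
$$
\cR(\cL)\le C\,(\Delta_n/\log n)^{1-r/2}.
$$
\end{theorem}

\section{It\^o semimartingales under vanishing noise}\label{sec:ito}

In $\cS$, the volatility and the jump compensator may react to the past of the process in an arbitrary way. Reactions to the price also underlie the noise-free lower bound of \cite{Liu}. We first show that, for small $r$, a reacting volatility can imitate jumps much larger than the deconvolution resolution.

\begin{theorem}\label{th:itolow}
Under Assumption \ref{ass}, if $1<r<3/2$, then
$$
\cR(\cS)\ge\gamma\,(\Delta_n\log n)^{1-r/2}.
$$
\end{theorem}

The proof uses martingales whose volatility takes only the values $A/4$ and $A/2$. A jump is imitated by a short burst of volatility that follows a steep continuous move, and infinitely many time scales are combined by a power series. The next theorem shows that this bound is sharp, and that the imitation can be detected when $r>3/2$.

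\begin{theorem}\label{th:itoup}
Under Assumption \ref{ass}, for every $r\in(1,2)$,
$$
\cR(\cS)\le C\,(\Delta_n\log n)^{1-r/2}.
$$
If moreover $r>3/2$, then
$$
\cR(\cS)\le C\,(\Delta_n/\log n)^{1-r/2}.
$$
\end{theorem}

The first bound is attained by a truncated pre-averaging estimator. For the second, we subtract from it an estimate of the squares of the jumps that survive the truncation. A high power of a very short increment locates these jumps. Their sizes are recovered by deconvolving several longer increments and extrapolating to an increment of length zero. The extrapolation is in the spirit of \cite{CS}, and we remove the noise from powers with Hermite polynomials, as in \cite{CL}. Analytic continuation serves in both our upper and lower bounds, as it does in \cite{PSW} for population recovery.

Here is an informal explanation of the threshold. Put $s=1-r/2$. To tell a jump from a steep continuous move, one must look at windows shorter than $\Delta_n$, where the noise dominates. Reducing the contribution of continuous moves by a factor $\Delta_n^{s}$ inflates the stochastic error from $\Delta_n^{1/2}$ to about $\Delta_n^{1/2-s}$. This is affordable when $1/2-s>s$, that is, when $r>3/2$. Table \ref{tab} collects the results.

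\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\hline
class&range of $r$&minimax rate&up to factor\\
\hline
$\cL$&$(1,2)$&$(\Delta_n/\log n)^{1-r/2}$&$1$\\
$\cS$&$(1,3/2)$&$(\Delta_n\log n)^{1-r/2}$&$1$\\
$\cS$&$\{3/2\}$&$(\Delta_n/\log n)^{1/4}$&$\sqrt{\log n}$\\
$\cS$&$(3/2,2)$&$(\Delta_n/\log n)^{1-r/2}$&$1$\\
\hline
\end{tabular}
\caption{Minimax rates for the integrated volatility. For fixed noise, $\Delta_n\asymp n^{-1/2}$.}\label{tab}
\end{table}

\section{Conclusion and future work}\label{sec:concl}

With jumps of infinite variation and Gaussian noise, the minimax risk for the integrated volatility is $\Delta_n^{1-r/2}$ times a power of $\log n$. Over It\^o semimartingales, that power changes sign at $r=3/2$. We leave three questions open.
\begin{enumerate}
\item At $r=3/2$ we obtain the exponent of $\Delta_n$ over $\cS$, but not the logarithmic factor.
\item Our estimators use the Gaussian law and the variance of the errors. The lower bounds hold for any larger family of error laws, but we do not prove upper bounds for such families.
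\item By \cite{Liu}, the second bound in Theorem \ref{th:itoup} fails when $\sigma_n\asymp n^{-1/2}$. It would be interesting to locate the noise level, between $n^{-1/2}$ and $n^{-1/2+\eta}$, at which it starts to hold.
\end{enumerate}

\appendix
\section{Proof of the main results}\label{app:main}

\subsection{Notation and basic facts}

Throughout, $n$ is large, and the positive constants $C,\gamma$ may change from line to line. Set
$$
s=1-\frac r2,\qquad m=\lceil\sigma_n\sqrt n\rceil,\qquad N=\frac nm,\qquad \eps=N^{-s},\qquad \ell=\sqrt{\log N}.
$$
Then $N\asymp1/\Delta_n$, $\log N\asymp\log n$ and $N^\eta\le m\le4N$. The two rates in the theorems are of order $\eps\ell^{r-2}$ and $\eps\ell^{2-r}$. Both are much larger than $N^{-1/2}$.

From now on, $X$ denotes the rescaled process $t\mapsto\sqrt NX_{t/N}$ on $[0,N]$. It is observed at the \emph{grid points} $i/m$, with errors of variance $\varsigma^2=N\sigma_n^2\in[m/4,m]$. The target is $\IV=N^{-1}\int_0^Nc_t\,dt$. With the truncation function $y\one_{|y|\le\sqrt N}$, the rescaled characteristics satisfy
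\begin{equation}\label{eq:char}
|b_t|\le AN^{-1/2},\qquad c_t\le A,\qquad\int(|y|^r\wedge N^{r/2})F_t(dy)\le A\eps .
\end{equation}
In particular, for $y\le\sqrt N$, jumps of absolute size greater than $y$ have intensity at most $A\eps y^{-r}$.

For the upper bounds, we may assume that we have three copies $Y^{(1)},Y^{(2)},Y^{(3)}$ of the data, with independent errors of variance $3\varsigma^2$. To obtain them, append two artificial $\mathcal N(0,\varsigma^2)$ variables to each observation and multiply by $\sqrt3\,O$, where $O$ is an orthogonal matrix whose first column is $(1,1,1)/\sqrt3$. Averaging an estimator over the artificial variables does not increase its risk.

A \emph{window} is an interval $[v-1,v+1]\subset[0,N]$ centred at a grid point $v$. For a Lipschitz function $k$ on $[-1,1]$ with $k(\pm1)=0$, let
$$
X(k)=\sum_{-m<i\le m}k(i/m)\big(X_{v+i/m}-X_{v+(i-1)/m}\big),
$$
and use the same notation for other processes and for the data. Inside integrals and sums over time, we shift $v$ to $0$ and replace $k$ by the step function equal to $k(i/m)$ on $((i-1)/m,i/m]$. Thus $X(k)=\int k\,dX$. By summation by parts, for real $k$ the variable $Y^{(j)}(k)-X(k)$ is centred Gaussian with a known variance $V(k)\le3\|k'\|_2^2$.

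\subsection{Reduction to a single cell}

For a process $X$ on $[0,1]$ with $X_0=0$, define the \emph{cell data}
$$
Z=\big(X_1,\ (X_{i/m}+\varsigma\xi_i)_{1\le i\le m}\big)\in\R^{m+1}.
$$
The endpoint $X_1$ is revealed without error, a device that goes back to \cite{GJ}. Call $X$ \emph{admissible} if $b=0$, $c_t\le A/2$, $F_t$ is symmetric and $\int|y|^rF_t(dy)\le A\eps/2$. The next lemma draws the cells independently, as \cite{DM} does for the latent values in shuffled regression.

\begin{lemma}\label{lem:cell}
Consider two admissible processes. Let $p_0,p_1$ be the densities of their cell data, and let $\mu_0,\mu_1$ be their values of $\E\int_0^1c_t\,dt$. If $\int(\sqrt{p_0}-\sqrt{p_1})^2=o(1/N)$, then
$$
\cR(\cS)\ge|\mu_1-\mu_0|/3-CN^{-1/2}.
$$
If both are L\'evy processes, the same bound holds for $\cR(\cL)$.
\end{lemma}

Let $\bar c=A/4$, let $W$ be a Brownian motion, and let $P$ be the law of $Z$ when $X=\sqrt{\bar c}\,W$. Let $\HH$ be $\R^{m+1}$ with the inner product for which $P$ is standard Gaussian. We identify a path $h$ with the vector $(h(1),(h(i/m))_{i})\in\HH$. Since $Z$ is a linear image of $(W,\xi)$, we have
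\begin{equation}\label{eq:CM}
\|h\|^2\le\bar c^{\,-1}\int_0^1|g'|^2+\varsigma^{-2}\sum_{i=1}^m|h(i/m)-g(i/m)|^2
\end{equation}
for every absolutely continuous $g$ with $g(0)=0$ and $g(1)=h(1)$. For the unit jump $h_t=\one_{[t,1]}$, the choice $g(x)=x$ gives $\|h_t\|^2\le C_0:=4+1/\bar c$.

\subsection{Proof of Theorem \ref{th:levylow}}

Let $\psi$ be an even Schwartz function whose Fourier transform $\hat\psi$ equals $1$ on $[-1,1]$. Put
$$
U=\sqrt{8C_0}\,\ell,\qquad\psi_U=U\psi(U\cdot),\qquad\delta=\gamma\eps U^{r-2},\qquad\nu=\tfrac\delta2\psi_U''.
$$
Then $\int|y|^r|\nu(y)|\,dy=C\delta U^{2-r}\le A\eps/2$ for small $\gamma$. Let process $0$ have volatility $\bar c$ and L\'evy density $\nu^+$. Let process $1$ have volatility $\bar c+\delta$ and L\'evy density $\nu^-$. Both are admissible. Writing their characteristic functions at time $t$ as $e^{-t\Psi_j}$, we have
$$
\Psi_1(\theta)-\Psi_0(\theta)=\tfrac\delta2\,\theta^2\{1-\hat\psi(\theta/U)\}.
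$$
For $\lambda\in[0,1]$, let $p_\lambda$ be the density of the cell data under the exponent $(1-\lambda)\Psi_0+\lambda\Psi_1$. The noiseless part of $Z$ is $\sum_i(X_{i/m}-X_{(i-1)/m})h_{i/m}$. Hence, for a frequency $w\in\R^{m+1}$ and $\theta_i=w\cdot h_{i/m}$,
\begin{equation}\label{eq:interp}
\hat p_0(w)-\hat p_1(w)=\frac\delta{2m}\sum_{i=1}^m\int_0^1\theta_i^2\{1-\hat\psi(\theta_i/U)\}\,\hat p_\lambda(w)\,d\lambda .
\end{equation}

Fix $i$ and $\lambda$. The law $P$ is a convolution factor of $p_\lambda$. Since $\|h_{i/m}\|^2\le C_0$, the law of $\zeta h_{i/m}$, with $\zeta\sim\mathcal N(0,1/C_0)$, is a convolution factor of $P$. Let $\phi$ be the density of $\zeta$. The integrand in \eqref{eq:interp} is then the Fourier transform of a signed measure with total variation at most $\|f\|_1$, where $f=(\phi-\psi_U*\phi)''$.

This is a one-dimensional deconvolution quantity. As $\hat f$ vanishes on $[-U,U]$,
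$$
\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)\le Ce^{-U^2/(4C_0)}=CN^{-2}.
$$
Thus $\int(\sqrt{p_0}-\sqrt{p_1})^2\le\|p_0-p_1\|_1\le CN^{-2}$. Lemma \ref{lem:cell} applies with $\mu_1-\mu_0=\delta\asymp\eps\ell^{r-2}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:levyup}}

Let $k(t)=1-|t|$, $a=\int k^2$ and $U=\kappa\ell$. Over the windows centred at $1,4,7,\dots$, the variables $Y^{(1)}(k)$ are independent and identically distributed. Let $\varphi$ and $\hat\varphi$ be their true and empirical characteristic functions at $U$. Then $\E|\hat\varphi-\varphi|\le CN^{-1/2}$, and by \eqref{eq:char},
$$
-\log|\varphi|=\frac{U^2}2\{V(k)+ac\}+\beta,\qquad 0\le\beta=\iint\{1-\cos(Uk(t)y)\}F(dy)\,dt\le4A\eps U^r .
$$
Hence $|\varphi|\ge\varphi_*:=\exp(-U^2\{V(k)+aA\}/2-1)$. The estimator
$$
-\frac2{aU^2}\log(|\hat\varphi|\vee\varphi_*)-\frac{V(k)}a
$$
has risk at most $C\eps U^{r-2}+CN^{-1/2}/\varphi_*$. The second term is $O(N^{-1/2+C\kappa^2})$, which is smaller than the first for small $\kappa$ because $s<1/2$. \hfill$\Box$

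\subsection{Proof of Theorem \ref{th:itolow}}

Here $\alpha:=s-1/4$ is positive. Let $u=\kappa\ell$, where $\kappa$ is chosen last. Until then, constants do not depend on $\kappa$.

\paragraph{Step 1: a transform.} For a finite signed measure $Q$ on $\HH$ with exponential moments, write
$$
\Phi_Q(w)=\int e^{\langle w,z\rangle-\|w\|^2/2}\,Q(dz)=\sum_{k\ge0}\langle\Phi_k,w^{\otimes k}\rangle,\qquad\fock{\Phi_Q}^2=\sum_{k\ge0}k!\,\|\Phi_k\|^2,
$$
where the $\Phi_k$ are symmetric tensors with their Hilbert norms. We use the Wiener--It\^o chaos decomposition \cite{Janson} in the following form: if $\fock{\Phi_Q}<\infty$, then $Q$ has a density with respect to $P$, and the $L^2(P)$ norm of that density is $\fock{\Phi_Q}$.

We write $h$ also for the linear form $\langle h,\cdot\rangle$, extended linearly to complex $h$. Then $\Phi_P=1$, and adding an independent random path $G$ to $X$ multiplies the transform by $\E e^G$. In particular, adding an independent Brownian motion with volatility $\bar c$ during $[t,t+2^{-j}]$ multiplies it by $e^{S_{t,j}}$, where
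$$
S_{t,j}=\frac{\bar c}2\int_t^{t+2^{-j}}h_x^2\,dx .
$$
We call this a \emph{burst}. Let $\Gamma_{t,j}=(2^{j+1}/\bar c)(e^{S_{t,j}}-1)$, and fix $j_0\ge2$ with $\bar cC_02^{-j_0}\le1/8$.

Let $T$ be the set of $t\in[1/3,2/3]$ such that the fractional part of $mt$ is at least $1/2$. Its Lebesgue measure is at least $1/10$. Denote by $\E_t$ the average over $T$.

\begin{lemma}\label{lem:fock}
Let $(f_t)_{t\in T}$ be a measurable family of complex vectors with $\|f_t\|\le B$. Then, for $j\ge j_0$,
$$
\fock{h_t^2e^{f_t}}\le Ce^{CB^2},\qquad\fock{\E_t(\Gamma_{t,j}-h_t^2)e^{f_t}}\le C2^{-j}e^{CB^2}.
$$
\end{lemma}

\paragraph{Step 2: a jump as a series of continuous moves.} For $t\in T$ and $j\ge0$, let $g_{t,j}$ be the continuous path that equals $0$ up to time $t-4^{-j}/3$, equals $1$ from time $t$ on, and is linear in between. For complex $z$, set
$$
g_t^z=g_{t,0}+\sum_{j\ge1}z^j(g_{t,j}-g_{t,j-1}).
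$$
For every $x>0$, the interval $[t-x,t)$ contains at most $3mx$ grid points. So \eqref{eq:CM} with $g=0$ gives $\|g_{t,j}-g_{t,j-1}\|\le C2^{-j}$. Also $\|g_{t,j}'\|_2\le C2^j$. With $R=2^{1-\alpha}$ and $\rho=2^{-1-\alpha}$, it follows that
$$
\|g_t^z\|\le C\quad(|z|\le R),\qquad\|(g_t^z)'\|_2\le C\quad(|z|\le\rho),\qquad g_t^1=h_t\ \text{in }\HH.
$$

For $|y|\le u$, expand $e^{yg_t^z}=\sum_kq_k(t,y)z^k$. Then $\sum_kq_k(t,y)=e^{yh_t}$. By Cauchy's formula, $q_k$ is $R^{-k}$ times the average of $(z/R)^{-k}e^{yg_t^z}$ over $|z|=R$. Lemma \ref{lem:fock} therefore gives
\begin{equation}\label{eq:qk}
\fock{h_t^2q_k}\le CR^{-k}e^{Cu^2},\qquad\fock{\E_t(\Gamma_{t,j}-h_t^2)q_k}\le C2^{-j}R^{-k}e^{Cu^2}.
\end{equation}

Next, consider the Cameron--Martin weight
$$
D(g)=\exp\Big(\bar c^{\,-1/2}\int g'\,dW-\frac1{2\bar c}\int g'^2\Big).
$$
Weighting the process $\sqrt{\bar c}\,W$ by $D(g)$ produces cell data with transform $e^g$, also for complex $g$. Define $d_k(t,y)$ as the $k$th Cauchy coefficient of $z\mapsto D(yg_t^z)$ on $|z|=\rho$. It is real and depends only on $W$ up to time $t$. Weighting by $d_k$ produces the transform $q_k$. Moreover, for $q\ge1$,
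\begin{equation}\label{eq:dk}
\E d_k=\one_{k=0},\qquad\|d_k\|_{L^q}\le\rho^{-k}e^{Cqu^2}.
\end{equation}

\paragraph{Step 3: the two processes.} Let $J=\lfloor\frac14\log_2N\rfloor$ and $p=A\eps u^{-r}/40$. For $j_0\le j\le J$, put
$$
\varphi_{t,j}=p\,(J-j_0+1)\,\frac{2^j}{\bar c}\int(u-|y|)_+\,d_{J-j}(t,y)\,dy .
$$
Both processes start from $\sqrt{\bar c}\,W$ and toss a fair coin at time $0$.
\begin{itemize}
\item On heads, process $1$ does nothing more. With probability $p$, process $0$ makes one independent jump $\pm u$, with a symmetric sign, at a uniform time in $T$.
\item On tails, both draw $(t,j)$ uniformly in $T\times\{j_0,\dots,J\}$. At time $t$, process $1$ starts a burst of length $2^{-j}$ with probability $\varphi_{t,j}^+\wedge1$. Process $0$ does so with probability $\varphi_{t,j}^-\wedge1$.
\end{itemize}
In a filtration that does not announce the jump, its intensity is at most $10p/(1-p)\le20p$. The volatility is $\bar c$ or $2\bar c$. Hence both processes are admissible.

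Since $2\rho<1$, \eqref{eq:dk} gives
$$
\|\varphi_{t,j}\|_{L^q}\le CpJu^2\rho^{-J}e^{Cqu^2}\le\ell^CN^{-3\alpha/4+Cq\kappa^2}.
$$
Take $q=\lceil6/\alpha\rceil$ and then $\kappa$ small. We obtain
\begin{equation}\label{eq:trunc}
\E(|\varphi_{t,j}|-1)_+\le\E|\varphi_{t,j}|^q\le N^{-3}.
\end{equation}
A burst adds $\bar c2^{-j}$ to $\int c_t\,dt$. By \eqref{eq:dk} and \eqref{eq:trunc},
\begin{equation}\label{eq:gap}
\mu_1-\mu_0=pu^2/2+O(N^{-3})\asymp\eps\ell^{2-r}.
\end{equation}

\paragraph{Step 4: distance between the cell data.} Let $L_0,L_1$ be the densities of the cell data with respect to $P$. Write $L_1-L_0=E_1+E_2$, where $E_1$ is the signed density obtained by omitting ``$\wedge1$'' in Step 3. By \eqref{eq:trunc}, $\|E_2\|_{L^1(P)}\le CN^{-3}$. Using
$$
\cosh(ux)-1=\frac{x^2}2\int(u-|y|)_+e^{yx}\,dy,
$$
we find that the transform of $E_1\,dP$ is
\begin{align*}
&\frac p4\int(u-|y|)_+\,\E_t\Big[\sum_{j=j_0}^J\Gamma_{t,j}q_{J-j}-h_t^2e^{yh_t}\Big]dy\\
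&\qquad=\frac p4\int(u-|y|)_+\,\E_t\Big[\sum_{j=j_0}^J(\Gamma_{t,j}-h_t^2)q_{J-j}-\sum_{k>J-j_0}h_t^2q_k\Big]dy .
\end{align*}
By \eqref{eq:qk} and $1<R<2$, for small $\kappa$,
$$
\|E_1\|_{L^2(P)}\le Cpu^2e^{Cu^2}R^{-J}\le\ell^CN^{-1/2-3\alpha/4+C\kappa^2}\le N^{-1/2-\alpha/2}.
$$
Both $L_0$ and $L_1$ are at least $1/4$, because of the event ``heads and no jump''. Therefore
$$
(\sqrt{L_1}-\sqrt{L_0})^2\le\min\{2(L_1-L_0)^2,|L_1-L_0|\}\le8E_1^2+2|E_2|.
$$
The integral of the right-hand side is $o(1/N)$. Lemma \ref{lem:cell} and \eqref{eq:gap} complete the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:itoup}}

We prove the two bounds together. Let $\iota=0$ for the first and $\iota=1$ for the second, in which case $s<1/4$. Put $\varrho_0=\ell^{2-r}$ and $\varrho_1=\ell^{r-2}$. We must achieve the risk $C\eps\varrho_\iota$.

\paragraph{Step 1: the estimator.} For an integer $d\ge3$, define $\tau$ by
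\begin{equation}\label{eq:tau}
\tau^{\,d-(1+r)/2}=\eps .
\end{equation}
Then $\tau^{-1}=N^{O(1/d)}$, $\tau^{-2d-2}=N^{2s+O(1/d)}$ and $\tau^{-d}\le N$. We can therefore fix $d$ so large that, for some $\gamma>0$,
\begin{equation}\label{eq:d}
\tau\ge N^{-\eta/2},\qquad\eps\tau^{-4}\le N^{-s/2},\qquad\tau^{-4}+\iota\,\tau^{-2d-2}\le N^{1-2s-\gamma}.
\end{equation}
The last condition is the only place where $s<1/4$ is used. We choose large constants $C_1,C_2,C_3,C_4$ in this order, and finally a small $\kappa\in(0,1)$. Constants in exponents do not depend on $\kappa$.

Let $k$ be the trapezoid equal to $1$ on $[-\tau,\tau]$ and to $0$ for $|t|\ge\tau(1+\ell^{-2})$. Let $I\subset[-2\tau,2\tau]$ be the interval on which its step version is positive. Put $a=\int k^2\asymp\tau$ and $B=\ell/\sqrt\tau$. Then $V(k)\le6B^2$, and $\{0<k<1\}$ has measure at most $C\tau\ell^{-2}$. For complex $z$, let
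$$
k_z(t)=1-(|t|\vee3\tau)^z,\qquad|t|\le1 .
$$
Note that $k_0=0$, that $k_z=1-(3\tau)^z$ on $I$, and that $V(k_z)\le8$ for $z\in[1,1.1]$.

\begin{lemma}\label{lem:extra}
For $K\ge1$, let $z_l=1+l/(10K)$, $0\le l\le K$. There are real weights $\lambda_l$ with $\sum_l|\lambda_l|\le60^K$ such that, for every entire function $f$,
$$
\Big|f(0)-\sum_l\lambda_lf(z_l)\Big|\le5\,(22/23)^K\max_{|z-1|=5/4}|f(z)|.
$$
\end{lemma}

Take $U=\kappa\ell$ and $K=\lceil C_4\kappa\ell^2\rceil$, and set
$$
G(y)=y^2\Big(1-\frac{\sin Uy}{Uy}\Big)^{d-1},\qquad Q(y)=\frac{G(y)}{y^{2d}} .
$$
Then
\begin{equation}\label{eq:G}
0\le G(y)\le Cy^2,\qquad|y^2-G(y)|\le C\min(y^2,|y|/U)\le CU^{r-2}|y|^r .
\end{equation}
Since $(x-\sin x)/x^3=\frac14\int_{-1}^1(1-|\omega|)^2e^{i\omega x}d\omega$, we have $Q(y)=U^{2d-2}\int\cos(\omega y)\,\mu(d\omega)$ for a positive measure $\mu$ on $[-dU,dU]$ of mass at most $1$. In each window, define
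$$
\widehat Q=U^{2d-2}\int\sum_l\lambda_l\,e^{\omega^2V(k_{z_l})/2}\cos\big(\omega Y^{(2)}(k_{z_l})\big)\,\mu(d\omega).
$$
Then $|\widehat Q|\le\ell^CN^{C\kappa}$, and
$$
\bar Q:=\E[\widehat Q\mid X]=U^{2d-2}\int\sum_l\lambda_l\cos\big(\omega X(k_{z_l})\big)\,\mu(d\omega).
$$

Write $x=X(k)$. Let $H_j$ be the Hermite polynomial of degree $j$ with variance parameter $V(k)$, evaluated at $Y^{(1)}(k)$, so that $\E[H_j\mid X]=x^j$. With $L=C_2\ell$, put
$$
\chi=\one\big\{|Y^{(3)}(k_1)|\le L,\ |Y^{(3)}(k)|\le LB\big\},\qquad\Xi=\frac\chi a\big(H_2-\iota H_{2d}\widehat Q\big).
$$
The estimator is $\widehat\IV=(Nm)^{-1}\sum_v\Xi_v$, where the sum runs over all windows.

\paragraph{Step 2: the second moment.} Let $\bar\chi=\E[\chi\mid X]$. For large $C_2$, Gaussian tail bounds give
\begin{align}
1-\bar\chi&\le N^{-10}&&\text{if }|X(k_1)|\le L/2\text{ and }|x|\le LB/2,\label{eq:pass}\\
\bar\chi\,(1+|x|)^{4d}&\le N^{-10}&&\text{if }|X(k_1)|>2L\text{ or }|x|>2LB.\label{eq:fail}
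\end{align}
In particular, $\bar\chi|x|^j\le C(LB)^j$ for $j\le4d$. The three copies are independent given $X$, and $\E[H_j^2\mid X]\le C(|x|+B)^{2j}$. By \eqref{eq:d}, for small $\kappa$,
\begin{equation}\label{eq:var}
\E[\Xi^2\mid X]\le\ell^C\big(\tau^{-4}+\iota\,\tau^{-2d-2}N^{C\kappa}\big)\le N^{1-2s-\gamma/2}.
\end{equation}

\paragraph{Step 3: the bias.} In this step, probabilities and expectations are conditional on the past at the start of the window. We prove that
\begin{equation}\label{eq:bias}
\Big|\E\Big[a\,\Xi-\int k^2c_t\,dt\Big]\Big|\le C\tau\eps\varrho_\iota .
\end{equation}
Call a quantity \emph{negligible} if it is $O(\tau\eps N^{-\gamma})$ for some $\gamma>0$. Call a jump \emph{large} if its absolute size exceeds $\tau$. Let $M$ be $X$ with its large jumps removed.

\begin{lemma}\label{lem:good}
There is an event $\Omega_0$ of probability at least $1-N^{-10}$ on which the window contains at most $C_1$ large jumps, $|M(k)|\le C_1\ell\sqrt\tau$, and $|M(k_z)|\le C_1\ell$ for all $|z-1|\le5/4$.
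\end{lemma}

Let $X'$ be $X$ with the jumps of absolute size greater than $\ell$ removed. Put
$$
x'=X'(k),\qquad S=\sum_tk(t)^2(\Delta X_t)^2\one_{\tau<|\Delta X_t|\le\ell}.
$$
By \eqref{eq:char}, $X'$ is a square integrable martingale plus a drift of rate $O(\eps)$. The isometry for stochastic integrals gives
$$
\E(x'^2-S)=\E\int k^2c_t\,dt+O\big(\eps\tau^{3-r}+\eps\tau^{3/2}\big).
$$
The remainder is negligible. So it suffices to show that $\E|D|\le C\tau\eps\varrho_\iota$, where
$$
D=\bar\chi\,(x^2-\iota x^{2d}\bar Q)-x'^2+S .
$$
The first term of $D$ is at most $N^2$ in absolute value, and $\E(x'^4+S^2)\le C$. Hence the contribution of $\Omega_0^c$ is negligible. On $\Omega_0$ we have $x'^2+S\le C\ell^2$, and we distinguish three cases.

\medskip\noindent\emph{Case 1: there is no large jump in $I$.} Here $x=x'=M(k)$ and $S=0$. By \eqref{eq:tau},
\begin{equation}\label{eq:brown}
|x^{2d}\bar Q|\le\ell^CN^{C\kappa}\tau^d=\tau\eps\cdot\ell^CN^{C\kappa}\tau^{(r-1)/2},
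\end{equation}
which is negligible for small $\kappa$. It remains to bound $(1-\bar\chi)x'^2$. By \eqref{eq:pass}, this is negligible unless a jump of absolute size greater than $\ell$ occurs outside $I$. Conditioning at the left or right endpoint of $I$, according to the position of that jump, bounds the contribution by $C\tau\eps\ell^{-r}\le C\tau\eps\varrho_\iota$.

\medskip\noindent\emph{Case 2: there is a large jump in $I$ and another large jump in the window.} For $0<y\le\sqrt N$, applying the compensation formula twice gives
\begin{equation}\label{eq:two}
\mathbb P\big(\text{two jumps exceed $y$ in absolute size, and one of them is in $I$}\big)\le C\tau\eps^2y^{-2r}.
\end{equation}
With $y=\tau$ and \eqref{eq:d}, this shows that terms bounded by $\ell^CN^{C\kappa}$ contribute a negligible amount. We are left with $\bar\chi\,x^{2d}\ell^CN^{C\kappa}$ on $\{|x|>C_3L\}$. By \eqref{eq:fail}, we may assume that $|X(k_1)|\le2L$ and $|x|\le2LB$.

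Suppose that $|x|>y\ge C_3L$. Then some jump in $I$ has absolute size at least $y/(2C_1)$. Its weight in $X(k_1)$ is $1-3\tau$, whereas $|X(k_1)|\le2L$. For large $C_3$, another jump must therefore have absolute size at least $y/(8C_1^2)$. Integrating \eqref{eq:two} over $y\le2LB$ bounds the contribution by
$$
\ell^CN^{C\kappa}\,\tau\eps^2(LB)^{2d-2r}\le\tau\eps\cdot\ell^CN^{C\kappa}\tau^{(r-1)/2},
$$
where we used \eqref{eq:tau}. This is negligible.

\medskip\noindent\emph{Case 3: the window contains exactly one large jump, of size $y$, at a time $t\in I$.} If $|y|>C_3L$, then $|X(k_1)|>2L$, $S=0$ and $x'^2\le C\ell^2\tau$. This event has probability at most $C\tau\eps$, so by \eqref{eq:fail} its contribution is negligible.

Suppose now that $|y|\le C_3L$. We have
$$
X(k_z)=y\{1-(3\tau)^z\}+M(k_z).
$$
For $|\omega|\le dU$, the function $f(z)=e^{i\omega M(k_z)}$ is entire, $f(0)=1$, and $|f|\le N^{dC_1\kappa}$ on the circle $|z-1|=5/4$. Choose $C_4$ so large that the error in Lemma \ref{lem:extra} is at most $5N^{-\kappa}$. For small $\kappa$, we obtain
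$$
\Big|\sum_l\lambda_le^{i\omega X(k_{z_l})}-e^{i\omega y}\Big|\le5N^{-\kappa}+C\,60^K\ell^2\tau\le CN^{-\kappa}.
$$
Hence $\bar Q=Q(y)+O(\ell^CN^{-\kappa})$. Since $x=k(t)y+M(k)$ and $|Q|\le U^{2d-2}$,
$$
x^{2d}\bar Q=k(t)^{2d}G(y)+O\big(N^{-\gamma}|y|^r+\ell^C\tau^d\big).
$$

If $|y|\le\ell$, then $x=x'$, $S=k(t)^2y^2$, and \eqref{eq:pass} applies. If $|y|>\ell$, then $S=0$, $x'^2\le C\ell^2\tau$ and $x^2=k(t)^2y^2+O(\ell^2\sqrt\tau)$. In both situations, up to a negligible deterministic term,
$$
|D|\le\big|k(t)^2y^2-\iota\,k(t)^{2d}G(y)\big|+CN^{-\gamma}|y|^r .
$$
By \eqref{eq:G}, the first term is always at most $C\ell^{2-r}|y|^r$. When $\iota=1$ and $k(t)=1$, it is at most $CU^{r-2}|y|^r$. The set $\{0<k<1\}$ has measure at most $C\tau\ell^{-2}$. The compensation formula and \eqref{eq:char} thus bound the contribution of this case by $C\tau\eps\varrho_\iota$. This proves \eqref{eq:bias}.

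\paragraph{Step 4: conclusion.} Let $T_v=a^{-1}\int k(t-v)^2c_t\,dt\in[0,A]$. We have $\sum_vk(t-v)^2\le ma$, with equality for $t\in[2,N-2]$. Hence
$$
(Nm)^{-1}\sum_vT_v=\IV+O(1/N).
$$
Split the centres $v$ into $3m$ classes modulo $3$. Within a class the windows are disjoint. The variables $\Xi_v-T_v$, centred by their conditional means given the past of $X$ and the earlier errors, are then martingale differences. By \eqref{eq:bias} the conditional means are at most $C\eps\varrho_\iota$ in absolute value, and \eqref{eq:var} bounds the second moments. Therefore
$$
\E\big|\widehat\IV-\IV\big|\le C\eps\varrho_\iota+C\big(N^{-2s-\gamma/2}\big)^{1/2}+CN^{-1}\le C\eps\varrho_\iota .
$$
\hfill$\Box$

\section{Proof of the lemmas}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:cell}}

Concatenate $\lceil N\rceil$ independent copies of process $j$, restrict to $[0,N]$, and undo the rescaling. The result belongs to $\cS$, and to $\cL$ if the cell process is a L\'evy process. The observations are a function of the $\lceil N\rceil$ independent cell data and of $\xi_0$. The squared Hellinger distance is subadditive over products, so the total variation distance between the two laws of the observations tends to zero. For every estimator,
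$$
\E_0|\widehat\IV-\mu_0|+\E_1|\widehat\IV-\mu_1|\ge|\mu_1-\mu_0|\,(1-o(1)).
$$
Finally, up to $O(1/N)$, $\IV$ is an average of independent variables with values in $[0,A]$ and mean $\mu_j$. Hence $\E_j|\IV-\mu_j|\le CN^{-1/2}$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:fock}}

Say that a power series $\mathcal M(x)=\sum_k\mathcal M_kx^k$ \emph{majorizes} $\Phi$ if $\|\Phi_k\|\le\mathcal M_k$ for all $k$. Symmetrization does not increase tensor norms, so a product is majorized by the product of the majorants. For a standard Gaussian variable $\zeta$, we have $\sqrt{k!}\le\E(2|\zeta|)^k$. Hence
$$
\fock{\Phi}\le\sum_k\sqrt{k!}\,\mathcal M_k\le\E\,\mathcal M(2|\zeta|).
$$
The function $h_t^2e^{f_t}$ is majorized by $C_0x^2e^{Bx}$, which gives the first bound.

For the second, write
$$
\Gamma_{t,j}-h_t^2=\frac{2^{j+1}}{\bar c}\big(e^{S_{t,j}}-1-S_{t,j}\big)+2^j\int_0^{2^{-j}}(h_{t+b}-h_t)(h_{t+b}+h_t)\,db .
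$$
By the choice of $j_0$, the first term is majorized by $C2^{-j}x^4e^{x^2/16}$. After multiplication by $e^{f_t}$, its norm is at most $C2^{-j}e^{CB^2}$.

For the second term we use the average over $t$. Let $e_i$ be the vector whose $i$th noisy coordinate is $1$ and whose other coordinates are $0$. Then
$$
h_{t+b}-h_t=-\sum_{i<m}\one_{\{t\le i/m<t+b\}}\,e_i .
$$
By \eqref{eq:CM} with $g=0$, the map $(a_i)\mapsto\sum_{i<m}a_ie_i$ from Euclidean space to $\HH$ has norm at most $1/\varsigma$. So does its tensor product with an identity map. For any measurable family of tensors $\Theta_t$ of a fixed order, it follows that
$$
\big\|\E_t(h_{t+b}-h_t)\otimes\Theta_t\big\|^2\le\varsigma^{-2}\sum_{i<m}\big\|\E_t\one_{\{t\le i/m<t+b\}}\Theta_t\big\|^2\le4\,(10b)^2\sup_t\|\Theta_t\|^2 .
$$
Apply this to each homogeneous part of $(h_{t+b}+h_t)e^{f_t}$. It shows that $\E_t(h_{t+b}^2-h_t^2)e^{f_t}$ is majorized by $Cbx^2e^{Bx}$. Averaging over $b\le2^{-j}$ completes the proof. \hfill$\Box$

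\subsection{Proof of Lemma \ref{lem:extra}}

Take the Lagrange weights $\lambda_l=\prod_{j\ne l}z_j/(z_j-z_l)$. Then $|\lambda_l|\le(11K)^K/\{l!\,(K-l)!\}$, so
$$
\sum_l|\lambda_l|\le(22K)^K/K!\le60^K .
$$
With $w(z)=\prod_l(z-z_l)$, the residue theorem gives
$$
f(0)-\sum_l\lambda_lf(z_l)=\frac1{2\pi i}\oint_{|z-1|=5/4}\frac{w(0)}{w(z)}\,\frac{f(z)}z\,dz .
$$
On the contour, $|z|\ge1/4$ and $|w(0)/w(z)|\le(1.1/1.15)^{K+1}$. The bound follows. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:good}}

The intensity of large jumps is at most $A\eps\tau^{-r}\le AN^{-s/2}$. By the compensation formula, the probability of at least $j$ large jumps in the window is at most $(2AN^{-s/2})^j$. This is less than $N^{-11}$ for a suitable fixed $j$.

By \eqref{eq:char}, $M$ is the sum of a drift of rate at most $AN^{-1/2}+A\eps\tau^{1-r}\le1$ and a martingale. That martingale has jumps bounded by $\tau$, and its predictable variation grows at rate at most $2A$. Bernstein's inequality for martingales \cite{vdG} states that an increment with jumps bounded by $\tau$ and predictable variation at most $V$ exceeds $y$ in absolute value with probability at most $2\exp\{-y^2/(2V+2\tau y)\}$. The window has at most $8N+1$ grid points. A union bound shows that, with probability at least $1-N^{-11}$,
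$$
|M_t-M_0|\le C\ell\,(|t|\vee\tau)^{1/2}\qquad\text{at all grid points }t\in[-1,1].
$$
On this event, summation by parts gives $|M(k)|\le C\ell\sqrt\tau$. For $|z-1|\le5/4$ we have $\operatorname{Re}z\ge-1/4$, and summation by parts gives
$$
|M(k_z)|\le C\ell\int_{3\tau}^1t^{\operatorname{Re}z-1}\,t^{1/2}\,dt\le C\ell .
$$
Taking $C_1$ large enough proves the lemma. \hfill$\Box$

\end{document}
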